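\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sha}{Sha}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[The good reduction of surfaces]{The good reduction of surfaces of non-negative Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

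\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for a minimal surface of non-negative Kodaira dimension to have good reduction over a Henselian discretely valued field of mixed characteristic. The condition asks for a reduction of the function field with the right numerical invariants and with the right number of independent Galois invariant classes in $H^2$. It holds in every residue characteristic and does not assume semistable reduction. This extends Deuring's criterion from curves to surfaces, and the comparison theorem of Chiarellotto, Lazda and Liedtke from K3 surfaces to all minimal surfaces. In Kodaira dimension one the direct analogue of Deuring's criterion is false. We explain the failure by determining which twists of an elliptic surface with generically ordinary reduction have potential good reduction.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
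\tableofcontents

The following notation is used in all sections.
\[\begin{array}{ll}
\mc{O}_K & \mbox{a Henselian DVR whose fraction field $K$ has characteristic $0$}\\
k & \mbox{its residue field, perfect of characteristic $p>0$}\\
\ov{K},\ \ov{k} & \mbox{an algebraic closure of $K$, and its residue field}\\
G_F & \mbox{the absolute Galois group of a field $F$}\\
\ell & \mbox{a prime different from $p$}
\end{array}\]
\begin{enumerate}
\item A \emph{minimal surface} is a smooth, projective, geometrically connected surface with nef canonical class. Its Kodaira dimension $\kappa$ is $0$, $1$ or $2$.
\item A surface over $K$ has \emph{good reduction} if it is the generic fibre of a smooth proper algebraic space over $\mc{O}_K$, called a \emph{smooth model}. It has \emph{potential good reduction} if this holds after a finite extension of $K$.
\item For a minimal surface $X$ over a field $F$ we put
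\[
r(X)=\dim H^2(X_{\ov{F}},\bb{Q}_\ell(1))^{G_F}.
\]
If $K_X^2=0$, we put $\lambda(X)=\lim h^0(mK_X)/m$, the limit being over sufficiently divisible $m$.
\end{enumerate}

\section{Introduction}

Let $X$ be a minimal surface over $K$. The problem of this article is to decide whether $X$ has good reduction.

For curves there is a classical answer in terms of the function field.

\begin{defn}
A \emph{constant reduction} of a variety $X$ over $K$ is a valuation $w$ of $K(X)$ that extends the valuation of $K$, has the same value group, and whose residue field $k(w)$ is the function field of a geometrically integral variety over $k$ of dimension $\dim X$.
\end{defn}

A curve of positive genus has good reduction if and only if it has a constant reduction of the same genus. This point of view goes back to Deuring \cite{Deu}; see also \cite{GMP}. A constant reduction is much easier to produce than a smooth model. Any geometrically integral component of multiplicity one in the special fibre of any normal model gives one, however singular the model is.

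For K3 surfaces, Lazda and Skorobogatov \cite{LS} and Zhao \cite{Zha} gave exact criteria when $X$ is the resolution of a quotient $A/G$, where $A$ is an abelian surface with non-supersingular good reduction and $G$ is cyclic. They check by local computations that the quotient of the N\'eron model has fibres with rational double points. They then apply the following theorem of Chiarellotto, Lazda and Liedtke, which builds on \cite{LM}.

\begin{thm}[\cite{CLL}]\label{cll}
Let $X$ be a K3 surface over $K$ that acquires good reduction over a finite unramified extension, and let $X^\circ$ be its canonical reduction over $k$. Then $X$ has good reduction if and only if the $G_K$-representations $H^2(X_{\ov{K}},\bb{Q}_\ell)$ and $H^2(X^\circ_{\ov{k}},\bb{Q}_\ell)$ are isomorphic.
\end{thm}

We prove a criterion that applies to every minimal surface and needs no information about a model. We call a constant reduction $w$ of $X$ \emph{non-ruled} if $k(w)$ is the function field of a minimal surface $V$ over $k$. This $V$ is unique, and we call it the \emph{residue surface} of $w$.

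If $\kappa(X)=1$, let $f:X\to C$ be the Iitaka fibration, and let $F\subset k(w)$ be the residue field of the restriction of $w$ to $K(C)$. We denote by $d(w)$ the degree over $F$ of the algebraic closure of $F$ in $k(w)$.

\begin{thm}\label{main}
Let $X$ be a minimal surface over $K$. If $X$ has good reduction, then it has exactly one non-ruled constant reduction. Conversely, let $w$ be any non-ruled constant reduction of $X$, with residue surface $V$.
\begin{enumerate}
\item The surface $X$ has potential good reduction if and only if
\[
\chi(\mc{O}_V)=\chi(\mc{O}_X),\qquad K_V^2=K_X^2,
\]
and, in the case $\kappa(X)=1$, also $\lambda(V)=d(w)\lambda(X)$.
\item The surface $X$ has good reduction over $K$ if and only if the equalities in (1) hold and $r(V)=r(X)$.
\end{enumerate}
\end{thm}

Part (2) extends Theorem \ref{cll} to all minimal surfaces, and it replaces the isomorphism of representations by the equality of two integers (Corollary \ref{comparison}). The theorem applies directly to quotients of arbitrary surfaces by arbitrary finite groups, wild or not (Corollary \ref{quotients}).

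The factor $d(w)$ cannot be left out. To explain this, let $\mc{J}\to\mc{C}$ be a morphism of smooth projective $\mc{O}_K$-schemes. Assume that its generic fibre $J\to C$ is a minimal surface with an elliptic fibration and a section, and that the generic fibre of $\mc{J}_k\to\mc{C}_k$ is an ordinary elliptic curve. Let $E$ be the generic fibre of $J_{\ov{K}}\to C_{\ov{K}}$.

Each class $\gamma\in H^1(\ov{K}(C),E)$ defines a minimal elliptic surface $X_\gamma$ over $\ov{K}$ with Jacobian $J_{\ov{K}}$. It has no multiple fibres exactly when $\gamma$ lies in the Tate--Shafarevich group $\Sha$. In Section \ref{elliptic section} we attach to $\gamma$ a power $q(\gamma)$ of $p$, which measures the ramification of $\gamma$ along $\mc{C}_{\ov{k}}$. We also construct a constant reduction of $X_\gamma$, with residue surface $V_\gamma$.

\begin{thm}\label{twists}
Let $\gamma\in H^1(\ov{K}(C),E)$ and put $q=q(\gamma)$.
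\begin{enumerate}
\item We have $q(q\gamma)=1$, and $V_\gamma$ is isomorphic to the Frobenius twist $V_{q\gamma}^{(1/q)}$.
\item Suppose $\kappa(X_\gamma)=1$. Then $X_\gamma$ has potential good reduction if and only if $q=1$ and $\lambda(V_\gamma)=\lambda(X_\gamma)$. For $\gamma\in\Sha$, the condition $q=1$ alone is sufficient.
\item Suppose $\kappa(J)=1$ and the surface $\mc{J}_k$ is ordinary in the sense of Bloch and Kato. Then the classes $\gamma\in\Sha$ for which $X_\gamma$ has potential good reduction form a subgroup. The quotient of $\Sha$ by this subgroup is the direct sum of $(\bb{Q}_p/\bb{Z}_p)^{p_g(J)}$ and a finite $p$-group.
\end{enumerate}
\end{thm}

It follows that there are simply connected surfaces without potential good reduction which have a residue surface with the same Betti numbers, $\chi$, $K^2$ and $\lambda$ (Example \ref{simply connected}).

The proof of Theorem \ref{main}(1) runs the minimal model program of Takamatsu and Yoshikawa \cite{TY} with the reduced special fibre as boundary, which avoids semistable reduction. The use of volumes to recognise a good special fibre is modelled on Koll\'ar's results for varieties of general type in characteristic $0$ \cite[Chapter 5]{Kol23}. The proof of (2) adapts the flops of \cite{LM} and the Weyl group cocycle of \cite{CLL}.

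Theorem \ref{main} does not construct $w$, so it is not a purely cohomological criterion. For example, if $A$ has supersingular reduction and $p=2$, the obvious constant reduction of $\Kum(A)$ is ruled. The theorem decides nothing in that case until another one is found.

\section{Preliminaries}

\subsection{Constant reductions}

Let $w$ be a constant reduction of a surface $X$. Choose $t_1,t_2\in K(X)$ whose residues are a transcendence basis of $k(w)$ over $k$. On a normal projective model of $K(X)$ on which $t_1$ and $t_2$ are morphisms to $\bb{P}^1$, the centre of $w$ has dimension $2$. So $w$ is the valuation of a component of the special fibre, and this component has multiplicity one.

If $L/K$ is finite with residue field $k_L$, then $w$ extends to a constant reduction of $X_L$ with residue field $k(w)\otimes_k k_L$. The number $d(w)$ does not change.

\begin{lem}\label{uniqueness}
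Let $\mc{X}$ be a smooth model of a minimal surface $X$. Then $\mc{X}_k$ is a minimal surface with $\kappa(\mc{X}_k)=\kappa(X)$, and its valuation is the only non-ruled constant reduction of $X$.
\end{lem}
\begin{proof}
The two fibres have the same Kodaira dimension, and a $(-1)$-curve on $\mc{X}_{\ov{k}}$ would lift to $X_{\ov{K}}$; see \cite[Section 9]{KU}. Any other constant reduction is a divisorial valuation whose centre on the regular space $\mc{X}$ has codimension at least $2$. Its residue field is ruled by Abhyankar's theorem \cite{Abh}. The proof of that theorem, by repeatedly blowing up the centre, applies equally to algebraic spaces.
\end{proof}

\subsection{The minimal model program}

The ring $\mc{O}_K$ is excellent because $K$ has characteristic $0$. Every projective model of a surface is dominated by a regular projective model whose reduced special fibre has simple normal crossings; see \cite{CP} and \cite[Section 2]{BMP}. We use the minimal model program in the following form.

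\begin{thm}[{\cite[Section 4]{TY}; for $p>5$ see also \cite{BMP}}]\label{mmp}
Let $\mc{X}$ be a regular integral scheme, flat and projective over $\mc{O}_K$ of relative dimension $2$. Assume that its reduced special fibre $D$ has simple normal crossings. Then there is a finite sequence of $(K_{\mc{X}}+D)$-negative divisorial contractions and flips of projective $\bb{Q}$-factorial dlt pairs over $\mc{O}_K$. It ends with a Mori fibre space, or with a pair whose log canonical divisor is nef.
\end{thm}

We also need adjunction for these pairs; see \cite[Sections 2.2, 3.3 and 4.1]{Kol13}. Let $(\mc{Y},D)$ be a $\bb{Q}$-factorial dlt pair with $D$ reduced. Let $S$ be a component of $D$, with normalization $S^\nu$. Then $S$ is regular in codimension one, and
\[
(K_{\mc{Y}}+D)|_{S^\nu}\sim_{\bb{Q}}K_{S^\nu}+\Diff,\qquad \Diff\geq (D-S)|_{S^\nu}\geq 0.
\]
We do not assume that $S$ is normal. On the minimal resolution $h:T\to S^\nu$, the negativity lemma gives
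\begin{equation}\label{adjunction}
(K_{\mc{Y}}+D)|_T\sim_{\bb{Q}}K_T+B,\qquad B\geq 0,\qquad h_*B=\Diff.
\end{equation}

\subsection{Nef extensions of the canonical class}

\begin{lem}\label{vertical}
Let $\mc{Y}$ be a normal scheme, flat and projective over a DVR, with connected special fibre $Y$. A nef $\bb{Q}$-Cartier divisor $\Gamma$ supported on $Y$ is a rational multiple of $Y$.
\end{lem}
\begin{proof}
Choose $a\in\bb{Q}$ such that $aY-\Gamma$ is effective and does not contain every component of $Y$. Suppose it is non-zero. By connectedness, some curve in $Y$ meets its support without being contained in it. This curve has negative degree with respect to $\Gamma$, a contradiction.
\end{proof}

Suppose now that $\kappa(X)=1$, with Iitaka fibration $f:X\to C$. By the canonical bundle formula, $K_X\sim_{\bb{Q}}f^*\Theta_K$ for a $\bb{Q}$-divisor $\Theta_K$ of degree $\lambda(X)$.

\begin{lem}\label{base}
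Let $\mc{Y}$ be a normal proper model of $X$, possibly an algebraic space. Let $\mc{L}$ be a nef $\bb{Q}$-Cartier divisor on $\mc{Y}$ extending $K_X$. Then there exist
\begin{enumerate}
\item a regular projective model $\mc{C}'$ of $C$ and a nef $\bb{Q}$-divisor $\Theta$ on $\mc{C}'$ extending $\Theta_K$;
\item a normal projective model $\mc{X}'$ of $X$ dominating $\mc{Y}$, and an equidimensional morphism $f':\mc{X}'\to\mc{C}'$ extending $f$,
\end{enumerate}
such that $\mc{L}|_{\mc{X}'}\sim_{\bb{Q}}f'^*\Theta$.
\end{lem}
\begin{proof}
Start with a projective model of $X$ that dominates $\mc{Y}$ and maps to a projective model of $C$. Flatten this morphism \cite{RG}, resolve the base, and normalize. This gives $f'$.

Let $\ov{\Theta}_K$ be the closure of $\Theta_K$. Then $\mc{L}|_{\mc{X}'}\sim_{\bb{Q}}f'^*\ov{\Theta}_K+\Gamma$, with $\Gamma$ supported on the special fibre. Let $C_i$ be a component of $\mc{C}'_k$. By Lemma \ref{vertical}, applied over the local ring at the generic point of $C_i$, the divisor $\Gamma$ agrees there with $a_if'^*C_i$ for some $a_i\in\bb{Q}$. Every component of $\mc{X}'_k$ dominates some $C_i$, so $\Gamma=f'^*\sum a_iC_i$. Put $\Theta=\ov{\Theta}_K+\sum a_iC_i$. It is nef because its pullback is nef.
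\end{proof}

Let $w$ be a constant reduction given by a component of $\mc{Y}_k$. The corresponding component of $\mc{X}'_k$ dominates a component $C_w$ of $\mc{C}'_k$. Put $a=\deg(\Theta|_{C_w})$. Since $\Theta$ is nef and has total degree $\lambda(X)$ on $\mc{C}'_k$, we have $0\leq a\leq\lambda(X)$.

Let $T'$ be a smooth projective surface with function field $k(w)$ that maps to $\mc{X}'$. In the Stein factorization $T'\to\widetilde{C}\to C_w$, the second map has degree $d(w)$. Let $\Phi$ be the pullback to $T'$ of a numerical class of degree one on $\widetilde{C}$. Then
\begin{equation}\label{fibre class}
\mc{L}|_{T'}\equiv a\,d(w)\,\Phi,\qquad 0\leq a\leq\lambda(X).
\end{equation}

\section{Computation of the special fibre}

In this section we compare the invariants of $X$ with those of a residue surface. When they agree, we construct a model with mild singularities.

\begin{prop}\label{model}
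Let $X$ be a minimal surface over $K$, and let $w$ be a non-ruled constant reduction with residue surface $V$.
\begin{enumerate}
\item We have $K_V^2\leq K_X^2$. If $\kappa(X)=0$, then $\kappa(V)=0$. If $\kappa(X)=1$, then $\lambda(V)\leq d(w)\lambda(X)$.
\item Suppose the equalities in Theorem \ref{main}(1) hold. Then there is a flat projective scheme $\mc{Y}$ over $\mc{O}_K$ with generic fibre $X$, whose special fibre is normal, has at most rational double points, and has minimal resolution $V$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{A minimal model containing $w$}

Choose a regular model of $K(X)$ as in Theorem \ref{mmp} on which $w$ is a component $S$ of the special fibre, and run the minimal model program.

No step contracts $S$. Otherwise, in the notation of \eqref{adjunction} for that step, there would be a nef class on $T$ with negative degree against $K_T+B$. It is a fibre class if $S$ is contracted to a curve, and an ample class if $S$ is contracted to a point. This is impossible because $B\geq 0$ and $\kappa(T)\geq 0$.

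Since $\kappa(X)\geq 0$, the program ends with a pair $(\mc{Y},D)$ such that $\mc{L}=K_{\mc{Y}}+D$ is nef. Its generic fibre is a minimal surface birational to $X$, hence is $X$. The divisor $D$ is the reduced special fibre.

From now on $S$, $T$ and $B$ refer to this pair. There is a birational morphism $g:T\to V$. Put $M=g^*K_V$, which is nef. Then \eqref{adjunction} gives
\begin{equation}\label{difference}
\mc{L}|_T\equiv M+\Delta,\qquad \Delta=K_{T/V}+B\geq 0.
\end{equation}

\subsection{Comparison of the invariants}\label{invariants}

We prove Proposition \ref{model}(1). We also show that $\Delta=0$ under the hypotheses of Proposition \ref{model}(2).

Write $\mc{Y}_k=\sum m_iS_i$. Since $\mc{L}$ and $M$ are nef,
\begin{equation}\label{volume}
K_X^2=\sum m_i\,\mc{L}^2\cdot S_i\geq(\mc{L}|_T)^2=K_V^2+M\cdot\Delta+\mc{L}|_T\cdot\Delta\geq K_V^2.
\end{equation}

\subsubsection{The case $\kappa(X)=2$}
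Suppose $K_V^2=K_X^2$. Then \eqref{volume} gives $M\cdot\Delta=0$ and $\mc{L}|_T\cdot\Delta=0$, so $\Delta^2=0$. As $M^2>0$, the Hodge index theorem shows that $\Delta$ is numerically trivial. It is effective, so $\Delta=0$.

\subsubsection{The case $\kappa(X)=0$}
Here $K_X$ is torsion, so $\mc{L}$ is $\bb{Q}$-linearly equivalent to a divisor supported on $\mc{Y}_k$. By Lemma \ref{vertical}, $\mc{L}$ is numerically trivial. Intersecting \eqref{difference} with an ample class, we get $\Delta=0$ and $K_V\equiv 0$.

\subsubsection{The case $\kappa(X)=1$}
Apply Lemma \ref{base} to $\mc{L}$, and choose the surface $T'$ in \eqref{fibre class} so that it dominates $T$. We pull $M$ and $\Delta$ back to $T'$. Then $M+\Delta\equiv a\,d(w)\Phi$, so $M\cdot\Phi=0$. By the Hodge index theorem, $M\equiv c\,\Phi$ for some $c\geq 0$. If $c>0$, then $T'\to\widetilde{C}$ induces the Iitaka fibration of $V$. Thus $c=\lambda(V)$ in all cases, and
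\[
\Delta\equiv\big(a\,d(w)-\lambda(V)\big)\Phi.
\]
Since $\Delta$ is effective, $\lambda(V)\leq a\,d(w)\leq d(w)\lambda(X)$. If the outer terms are equal, then $\Delta=0$.

\subsection{Normality of the special fibre}

\begin{proof}[Proof of Proposition \ref{model}(2)]
By Section \ref{invariants}, $\Delta=0$. Hence $T=V$, $B=0$ and $\Diff=0$. In particular the minimal resolution $V\to S^\nu$ is crepant, so $S^\nu$ has at most rational double points.

Since $\mc{Y}$ is $\bb{Q}$-factorial, another component of $D$ meeting $S$ would contribute a non-zero divisor to $\Diff$. The special fibre is connected, so $D=S$. The scheme $\mc{Y}_k$ is generically reduced. It has no embedded points, being a Cartier divisor on a normal scheme. Therefore $\mc{Y}_k=S$.

As $S$ is regular in codimension one, the sheaf $\mc{O}_{S^\nu}/\mc{O}_S$ has finite length. By flatness of $\mc{Y}$ and rationality of the singularities of $S^\nu$, this length is
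\[
\chi(\mc{O}_{S^\nu})-\chi(\mc{O}_S)=\chi(\mc{O}_V)-\chi(\mc{O}_X)=0.
\]
So $S$ is normal.
\end{proof}

\section{Good reduction criterion}

\subsection{Simultaneous resolution over $\mc{O}_K$}

Let $\mc{Y}$ be a flat projective scheme over $\mc{O}_K$ whose generic fibre $X$ is a smooth surface. Suppose that the special fibre $Y$ is normal with at most rational double points, and let $V\to Y$ be the minimal resolution. A \emph{simultaneous resolution} of $\mc{Y}$ is a proper morphism to $\mc{Y}$ from an algebraic space smooth over $\mc{O}_K$, which is the minimal resolution on both fibres.

\begin{prop}\label{descent}
A simultaneous resolution exists after a finite extension of $K$. Moreover $r(X)\leq r(V)$. If $r(X)=r(V)$, then a simultaneous resolution exists over $\mc{O}_K$.
\end{prop}

The first statement is Artin's theorem \cite{Art}. To prove the others, choose a finite Galois extension $L/K$ over which there is a simultaneous resolution. We also require that each exceptional curve of $V_{\ov{k}}\to Y_{\ov{k}}$ is defined over $k_L$ and is isomorphic to $\bb{P}^1$ over $k_L$. Put $G=\Gal(L/K)$.

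Let $\Lambda$ be the root lattice spanned by the exceptional curves, let $W$ be its Weyl group, and put $P=\Hom(\Lambda,\bb{Z})$. The group $G$ acts on $P$ by permuting the curves. We call $x\in P_{\bb{Q}}$ \emph{dominant} if it is non-negative on all exceptional curves. Every $W$-orbit in $P_{\bb{Q}}$ contains exactly one dominant element.

Let $Z$ be the disjoint union of the Henselizations of $\mc{Y}$ at the singular points of $Y$, and put $Z_L=Z\otimes_{\mc{O}_K}\mc{O}_L$. Let $U\subset Z$ and $U_L\subset Z_L$ be the complements of the closed points. By \'etale gluing, simultaneous resolutions of $\mc{Y}$ correspond to those of $Z$, and likewise over $\mc{O}_L$.

Let $\widetilde{Z}\to Z_L$ be a simultaneous resolution. Then $\widetilde{Z}$ is regular and the complement of $U_L$ in it has codimension two, so $\Pic\widetilde{Z}=\Pic U_L$. The singularities are rational and the base is Henselian. Hence the degrees on the exceptional curves define an isomorphism
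\[
\theta_{\widetilde{Z}}:\Pic U_L\xrightarrow{\ \sim\ }P.
\]
A line bundle is ample if all its degrees are positive, and is generated by global sections if they are all non-negative \cite[Section 12]{Lip}. If $N\in\Pic U_L$ is ample on $\widetilde{Z}$, then
\begin{equation}\label{proj}
\widetilde{Z}=\Proj\bigoplus_{m\geq 0}H^0(U_L,N^{\otimes m}).
\end{equation}
So two simultaneous resolutions with a common ample class coincide. Fix $\widetilde{Z}$, and write $\theta=\theta_{\widetilde{Z}}$.

\begin{lem}[{cf.\ \cite[Sections 4 and 5]{LM}}]\label{flops}
If $L$ is large enough, the isomorphisms $\theta_{\widetilde{Z}'}$ attached to the simultaneous resolutions $\widetilde{Z}'$ of $Z_L$ are exactly the maps $u\theta$ with $u\in W$.
\end{lem}
\begin{proof}
Let $R$ be an exceptional curve. A line bundle of degree zero on $R$ and of positive degree on the other exceptional curves defines a morphism $\widetilde{Z}\to Z'$ that contracts only $R$. By the vanishing of higher direct images, its formation commutes with passage to the special fibre. So the special fibre of $Z'$ has an $A_1$ singularity.

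After enlarging $L$, a local equation of $Z'$ at this point is $xy=(z-b_1)(z-b_2)$, with $b_1\neq b_2$ in the maximal ideal of $\mc{O}_L$. This also holds for $p=2$. The blowups of $(x,z-b_1)$ and $(x,z-b_2)$ are two different simultaneous resolutions. Let $\widetilde{Z}^+$ be one of them that differs from $\widetilde{Z}$, and put $\varphi=\theta_{\widetilde{Z}^+}\theta^{-1}$.

Let $[R]\in P$ denote intersection with $R$. A class in $\Pic U_L$ gives two line bundles on the common special fibre of $\widetilde{Z}$ and $\widetilde{Z}^+$. They agree away from $R$. They agree everywhere if the class has degree zero on $R\subset\widetilde{Z}$, because it then comes from $Z'$. Hence there is an integer $c$ with
\[
\varphi(x)=x+c\,x(R)\,[R]\qquad\text{for all }x\in P.
\]
The determinant of $\varphi$ is $1-2c$, so $c$ is $0$ or $1$. By \eqref{proj}, $c\neq 0$. Therefore $\varphi$ is the reflection in $R$. After finitely many such steps we obtain every $u\theta$.

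Conversely, let $\widetilde{Z}'$ be any simultaneous resolution. Choose $N$ ample on $\widetilde{Z}'$ such that $\theta(N)$ vanishes on no root. For some $u\in W$, the element $u\theta(N)$ is positive on all exceptional curves. By \eqref{proj}, $\widetilde{Z}'$ is the resolution belonging to $u\theta$.
\end{proof}

For $g\in G$, the conjugate of $\widetilde{Z}$ by $g$ is a simultaneous resolution, and its attached isomorphism is $g\theta g^{-1}$. By Lemma \ref{flops} there is $u_g\in W$ such that
\begin{equation}\label{cocycle}
\theta(gN)=u_g\,g\,\theta(N)\qquad\text{for all }N\in\Pic U_L.
\end{equation}

\begin{lem}\label{count}
We have $r(V)-r(X)=\dim P_{\bb{Q}}^G-\dim(\Pic U_L)_{\bb{Q}}^G$.
\end{lem}
\begin{proof}
All cohomology groups have coefficients in $\bb{Q}_\ell(1)$. Consider the $G_K$-equivariant maps
\[
H^2(Y_{\ov{k}})\to H^2(X_{\ov{K}})\to H^2(Z\otimes_{\mc{O}_K}\ov{K}).
\]
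Smooth and proper base change for the simultaneous resolution over $\mc{O}_L$ identify them, though not equivariantly, with the maps of the exact sequence
\[
0\to H^2(Y_{\ov{k}})\to H^2(V_{\ov{k}})\to P\otimes\bb{Q}_\ell\to 0.
\]
Under this identification, the Chern class map $\Pic U_L\to H^2(Z\otimes_{\mc{O}_K}\ov{K})$ becomes $\theta$. The Chern class map is $G_K$-equivariant, so we obtain an equivariant exact sequence
\[
0\to H^2(Y_{\ov{k}})\to H^2(X_{\ov{K}})\to\Pic U_L\otimes\bb{Q}_\ell\to 0.
\]
The cup product is non-degenerate on $H^2(Y_{\ov{k}})$, which is the orthogonal complement of the definite lattice $\Lambda$. So both sequences split equivariantly. Taking invariants gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $Q=(\Pic U_L)_{\bb{Q}}^G$. Choose $N_1\in Q$ such that every root on which $\theta(N_1)$ vanishes is annihilated by all of $\theta(Q)$. By Lemma \ref{flops}, we may change $\widetilde{Z}$ so that $\theta(N_1)$ is dominant. Then $\theta(N)$ is dominant for all $N$ in a neighbourhood of $N_1$ in $Q$.

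For such an $N$, \eqref{cocycle} shows that $\theta(N)$ and $g\theta(N)$ lie in the same $W$-orbit. Both are dominant, so they are equal. These $N$ span $Q$, and therefore $\theta(Q)\subset P_{\bb{Q}}^G$. By Lemma \ref{count}, $r(X)\leq r(V)$.

Suppose equality holds. Then $\theta(Q)=P_{\bb{Q}}^G$, and this space contains the element of degree one on every exceptional curve. So some $G$-invariant class $N\in\Pic U_L$ is ample on $\widetilde{Z}$. Let $N_0\in\Pic U$ be the norm of $N$. Its pullback to $U_L$ is $N^{\otimes|G|}$. By flat base change and \eqref{proj}, the $Z$-scheme
\[
\Proj\bigoplus_{m\geq 0}H^0(U,N_0^{\otimes m})
\]
becomes $\widetilde{Z}$ over $\mc{O}_L$. By faithfully flat descent, it is a simultaneous resolution of $Z$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{uniqueness}. The conditions in (1) and (2) are sufficient by Propositions \ref{model} and \ref{descent}.

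For necessity, the equalities in (1) can be checked after a finite extension of $K$. So in both parts we may assume that $X$ has a smooth model $\mc{X}$ over $\mc{O}_K$. By Lemma \ref{uniqueness}, $w$ is the valuation of $\mc{X}_k$, and $\mc{X}_k\cong V$. Flatness gives the equalities for $\chi$ and $K^2$. Smooth and proper base change give $r(V)=r(X)$.

It remains to prove $\lambda(V)=d(w)\lambda(X)$ when $\kappa(X)=1$. Apply Lemma \ref{base} to $\mc{Y}=\mc{X}$ and $\mc{L}=K_{\mc{X}}$. Since $\kappa(V)=1$, \eqref{fibre class} shows that $a>0$ and that $K_V|_{T'}\equiv\lambda(V)\Phi$. Extend an ample line bundle on $X$ to a line bundle $H$ on $\mc{X}$, and let $e>0$ be its degree on the fibres of $f$. Then
\begin{equation}\label{degrees}
\lambda(X)\,e=K_X\cdot H=K_V\cdot H=\lambda(V)\,(\Phi\cdot H).
\end{equation}

We compute $e$ on the fibre of $f'$ over the generic point of $C_w$. The component corresponding to $w$ has multiplicity one and contributes $d(w)(\Phi\cdot H)$.

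Let $S'$ be any other component of $\mc{X}'_k$ dominating $C_w$. Its image in $V$ has dimension at most one. Since $a>0$, the restriction $\mc{L}|_{S'}$ is not numerically trivial. So the image is a curve of positive degree with respect to $K_V$. The curves in the fibres of $S'\to C_w$ have degree zero with respect to $\mc{L}$. They are therefore contracted in $V$, and $S'$ contributes nothing to $e$.

Thus $e=d(w)(\Phi\cdot H)$, and \eqref{degrees} gives $\lambda(V)=d(w)\lambda(X)$.
\end{proof}

Suppose that a minimal surface $X$ acquires good reduction over a finite unramified Galois extension $L/K$. By Lemma \ref{uniqueness}, the valuation of the special fibre is invariant under $\Gal(L/K)$. It therefore descends to a non-ruled constant reduction of $X$. Let $X^\circ$ be the residue surface. For K3 surfaces this is the canonical reduction of Theorem \ref{cll}. Theorem \ref{main} now gives the following.

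\begin{cor}\label{comparison}
Let $X$ be a minimal surface over $K$ that acquires good reduction over a finite unramified extension. The following are equivalent:
\begin{enumerate}
\item $X$ has good reduction;
\item $H^2(X_{\ov{K}},\bb{Q}_\ell)\cong H^2(X^\circ_{\ov{k}},\bb{Q}_\ell)$ as $G_K$-representations;
\item $r(X)=r(X^\circ)$.
\end{enumerate}
\end{cor}

\section{Elliptic surfaces without a section}\label{elliptic section}

In this section we prove Theorem \ref{twists}. Let $\mc{J}\to\mc{C}$ and $E$ be as in the introduction.

We work with valuations of function fields over $\ov{K}$ whose residue fields have the same transcendence degree over $\ov{k}$. Their value groups are divisible. By the stability theorem \cite{Kuh}, a finite extension of the Henselization of such a field has the same degree as its residue extension.

Such a valuation on $\ov{K}(X)$, for a surface $X$, comes from a constant reduction over a finite extension $L$ of $K$. Indeed, choose $t_1,t_2$ lifting a transcendence basis of the residue field. For large $L$, the degree of the Henselization of $L(X)$ over that of $L(t_1,t_2)$ is the same as over $\ov{K}$, and $L(X)$ contains lifts of generators of the residue field. The residue degree over $L$ then accounts for the whole degree. So the ramification index is one, and the residue field is linearly disjoint from $\ov{k}$ over $k_L$. We may therefore apply Theorem \ref{main}(1) and Proposition \ref{model} over $\ov{K}$.

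\subsection{The ramification character}

Let $\xi$ be the valuation of $\ov{K}(C)$ defined by $\mc{C}_{\ov{k}}$, with residue field $F=\ov{k}(\mc{C}_{\ov{k}})$. Let $\mc{K}$ be the Henselization at $\xi$, and let $I\subset G_{\mc{K}}$ be the inertia group, with fixed field $\mc{K}^{\rm sh}$. The group $I$ is pro-$p$ because the value group is divisible. The curve $E$ has good reduction at $\xi$, and its reduction $E_0$ over $F$ is ordinary.

Represent $\gamma\in H^1(\ov{K}(C),E)$ over $\mc{K}$ by a cocycle $c:G_{\mc{K}}\to E(\ov{\mc{K}})$. Let $\ov{c}$ be its reduction, which takes values in $E_0(\ov{F})$. Since $I$ acts trivially on $\ov{F}$, the restriction
\[
\psi_\gamma=\ov{c}|_I:I\to E_0(\ov{F})
\]
is a homomorphism. It depends only on $\gamma$, and it is additive in $\gamma$. Its image $M$ is a finite $p$-group, hence cyclic.

\begin{defn}
We denote by $q(\gamma)$ the order of $M$.
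\end{defn}

Clearly $q(q\gamma)=1$ for $q=q(\gamma)$. The cocycle relation gives $\psi_\gamma(\tau\sigma\tau^{-1})=\tau\psi_\gamma(\sigma)$ for $\sigma\in I$ and $\tau\in G_{\mc{K}}$. So $I_0=\ker\psi_\gamma$ is normal in $G_{\mc{K}}$, and $M$ is stable under $G_F$.

\begin{lem}\label{splitting}
The restriction of $\gamma$ to $I_0$ is trivial. In particular, $q(\gamma)=1$ if and only if $\gamma$ becomes trivial over $\mc{K}^{\rm sh}$.
\end{lem}
\begin{proof}
Let $\Omega$ be the fixed field of $I_0$. Its valuation ring $\mc{O}_\Omega$ is strictly Henselian. The restriction of $\gamma$ to $I_0$ has $p$-power order, so it is represented by a cocycle with values in some $E[p^n]$. This cocycle reduces to $\psi_\gamma|_{I_0}=0$. So it takes values in the connected part of $E[p^n]$, which is $\mu_{p^n}$ over $\mc{O}_\Omega$.

By Kummer theory, the cocycle is given by an element of $\Omega^\times$. We may take this element to be a unit, since the value group is divisible. Hence the torsor extends to a torsor under the smooth model of $E$ over $\mc{O}_\Omega$. Such a torsor is smooth, so it has a section.
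\end{proof}

\subsection{The constant reduction of a torsor}

Let $v$ be the valuation of $\ov{\mc{K}}(E)$ defined by the smooth model of $E$. It is invariant under $G_{\mc{K}}$ and under translations. Let $w_\gamma$ be its restriction to $\ov{K}(X_\gamma)$, and let $F_\gamma$ be the residue field of $w_\gamma$. Passing from $\ov{K}(C)$ to $\mc{K}$ does not change this residue field.

\begin{prop}\label{frobenius}
Let $q=q(\gamma)$. If $q=1$, then $F_\gamma$ is the function field of a torsor under $E_0$. In general there is an isomorphism of $F$-algebras $F_\gamma\cong(F_{q\gamma})^{1/q}$.
\end{prop}
\begin{proof}
Let $F_s$ be the separable closure of $F$, and put $F'=F^{1/q}$ and $F'_s=F_s^{1/q}$. The fixed field $\Omega$ of $I_0$ has degree $q$ over $\mc{K}^{\rm sh}$. By the stability theorem, its residue field is $F'_s$.

By Lemma \ref{splitting}, we may assume that $c$ is a cocycle of $\Gamma=G_{\mc{K}}/I_0$ with values in $E(\Omega)$. The group $\Gamma$ is an extension of $G_F$ by $I/I_0\cong M$. It splits, because $G_F$ has $p$-cohomological dimension at most one. We fix a splitting and regard $G_F$ as a subgroup of $\Gamma$.

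The function field of the torsor over $\mc{K}$ is the field of invariants of $\Omega(E)$ under the action of $\Gamma$ twisted by $c$. The induced action on the residue field $F'_s(E_0)$ is faithful. Indeed, $I/I_0$ acts as the group of translations by $M$, and all other elements act non-trivially on $F'_s$. Hence $F_\gamma=F'_s(E_0)^\Gamma$.

Let $\pi:(E_0)_{F'}\to E_1$ be the quotient by $M$. Taking invariants first under $I/I_0$ and then under $G_F$, we find that $F_\gamma$ is the function field of the $E_1$-torsor over $F'$ with cocycle
\begin{equation}\label{first cocycle}
\tau\mapsto\pi(\ov{c}_\tau),\qquad\tau\in G_F.
\end{equation}
This proves the assertion for $q=1$.

The preimage of $G_F\subset\Gamma$ has index $q$ in $G_{\mc{K}}$. Restriction to this subgroup followed by corestriction is multiplication by $q$. So $q\gamma$ is inflated from the cocycle
\[
\tau\mapsto\sum_{\sigma\in I/I_0}\sigma(c_\tau)\in E(\mc{K}^{\rm sh}),\qquad\tau\in G_F.
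\]
Its reduction is $\tau\mapsto q\,\ov{c}_\tau$. By the case already treated, $F_{q\gamma}$ is the function field of the $E_0$-torsor with this cocycle.

Since $E_0$ is ordinary, multiplication by $q$ is the composite of $\pi$, the relative Frobenius $E_1\to E_1^{(q)}$, and an isomorphism $E_1^{(q)}\cong(E_0)_{F'}$. Isomorphisms of elliptic curves descend along purely inseparable extensions. Therefore the $G_F$-equivariant field isomorphism $F'_s\to F_s$, $x\mapsto x^q$, carries $E_1$ to $E_0$ and carries \eqref{first cocycle} to $\tau\mapsto q\,\ov{c}_\tau$. It induces an isomorphism $F_\gamma\cong F_{q\gamma}$ that is the $q$-th power map on $F'$. This is the assertion.
\end{proof}

Let $V_\gamma$ be the relatively minimal elliptic surface with function field $F_\gamma$. Its base has function field $F^{1/q}$, and its Jacobian is a Frobenius twist of $\mc{J}_{\ov{k}}$. An elliptic surface and its Jacobian have the same $\chi$ \cite[Section 5.3]{CD}. By the canonical bundle formula \cite{BM}, $K_{V_\gamma}$ is numerically a multiple of a fibre, with coefficient at least $2g(C)-2+\chi(\mc{O}_J)=\lambda(J)$. Hence $V_\gamma$ is a minimal surface, $w_\gamma$ is non-ruled, and
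\begin{equation}\label{elliptic invariants}
\chi(\mc{O}_{V_\gamma})=\chi(\mc{O}_{X_\gamma}),\qquad K_{V_\gamma}^2=K_{X_\gamma}^2=0,\qquad\lambda(V_\gamma)\geq\lambda(J).
\end{equation}
If $\kappa(X_\gamma)=1$, then $d(w_\gamma)=[F^{1/q}:F]=q$.

\begin{proof}[Proof of Theorem \ref{twists}(1) and (2)]
Part (1) follows from Proposition \ref{frobenius}.

Suppose $\kappa(X_\gamma)=1$. By Theorem \ref{main} and \eqref{elliptic invariants}, $X_\gamma$ has potential good reduction if and only if $\lambda(V_\gamma)=q\,\lambda(X_\gamma)$. On the other hand,
\[
\lambda(V_\gamma)=\lambda(V_{q\gamma})\leq\lambda(X_{q\gamma})\leq\lambda(X_\gamma).
\]
The first inequality is Proposition \ref{model}(1) for $w_{q\gamma}$. The second holds because the multiplicity of each fibre of $X_{q\gamma}$ divides that of the corresponding fibre of $X_\gamma$. As $\lambda(X_\gamma)>0$, potential good reduction is equivalent to $q=1$ and $\lambda(V_\gamma)=\lambda(X_\gamma)$.

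If $\gamma\in\Sha$, then $\lambda(X_\gamma)=\lambda(J)$, and the second condition follows from \eqref{elliptic invariants}.
\end{proof}

\begin{rem}
If $\kappa(X_\gamma)=0$, then Theorem \ref{main} and \eqref{elliptic invariants} show that $X_\gamma$ has potential good reduction for every value of $q$. The special fibre is $V_{q\gamma}^{(1/q)}$. So ramification of $\gamma$ is harmless for elliptic K3 surfaces, and it is an obstruction as soon as the canonical class detects the fibration.
\end{rem}

\subsection{The ordinary case}

We identify $\Sha$ with $\Br(J_{\ov{K}})$ as in \cite[Section 4]{Gro}. Let $\mc{F}$ be the strict Henselization of $\ov{K}(J)$ at the valuation defined by $\mc{J}_{\ov{k}}$.

\begin{lem}\label{brauer}
A class $\gamma\in\Br(J_{\ov{K}})$ has $q(\gamma)=1$ if and only if its image in $\Br(\mc{F})$ is zero.
\end{lem}
\begin{proof}
By Tsen's theorem, $H^1(\mc{K}^{\rm sh},E)=\Br(E_{\mc{K}^{\rm sh}})$. By Lemma \ref{splitting}, $q(\gamma)=1$ means that $\gamma$ vanishes in this group. It then vanishes in $\Br(\mc{F})$, because $\mc{K}^{\rm sh}(E)\subset\mc{F}$.

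Conversely, suppose $\gamma$ vanishes in $\Br(\mc{F})$. After a finite extension of $K$, it is defined on $J$ and is split by an extension of $K(J)$ that is unramified at the generic point of $\mc{J}_k$. Its residue at that point is killed by a further ramified extension of $K$. By purity, $\gamma$ then extends to the smooth model of $E$ over the local ring of $\mc{C}$ at the generic point of $\mc{C}_k$. Over the strict Henselization of this ring, the Brauer group of the smooth model is zero by Artin's theorem \cite[Section 3]{Gro}.
\end{proof}

The results of Bloch and Kato produce classes that do not vanish in $\Br(\mc{F})$. They were used in the same way by Bright and Newton \cite{BN}.

\begin{proof}[Proof of Theorem \ref{twists}(3)]
By part (2), the classes with potential good reduction form the kernel of the homomorphism $\gamma\mapsto\psi_\gamma$. Its image is a $p$-primary quotient of $\Br(J_{\ov{K}})$. So the image is the direct sum of $(\bb{Q}_p/\bb{Z}_p)^b$ and a finite group, for some $b$. The image of the $p^n$-torsion subgroup has order $p^{nb+O(1)}$.

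Let $\mc{M}_n$ be the sheaf of nearby cycles $R^2\Psi\,\bb{Z}/p^n(2)$ on $\mc{J}_{\ov{k}}$. Since $\mc{J}_k$ is ordinary, we have the following by \cite[Sections 8 and 9]{BK}:
\begin{enumerate}
\item the natural map $\mc{M}_n\to W_n\Omega^2_{\log}$ is an isomorphism on global sections;
\item the image of $H^2(J_{\ov{K}},\bb{Z}/p^n(2))\to H^0(\mc{J}_{\ov{k}},\mc{M}_n)$ has order $p^{np_g(J)+O(1)}$.
\end{enumerate}
A section of $W_n\Omega^2_{\log}$ is determined by its generic stalk. By (1), the same holds for a global section of $\mc{M}_n$.

After choosing a primitive $p^n$-th root of unity, the generic stalk of $\mc{M}_n$ is $\Br(\mc{F})[p^n]$, and $H^2(J_{\ov{K}},\bb{Z}/p^n(2))$ surjects onto $\Br(J_{\ov{K}})[p^n]$. So the image in (2) is isomorphic to the image of $\Br(J_{\ov{K}})[p^n]$ in $\Br(\mc{F})$. By Lemma \ref{brauer}, $b=p_g(J)$.
\end{proof}

\section{Examples}

\subsection{Quotients by finite groups}

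Let $\mc{A}$ be a smooth projective scheme over $\mc{O}_K$ whose fibres are geometrically connected surfaces. Let $G$ be a finite group of automorphisms of $\mc{A}$ over $\mc{O}_K$ that acts faithfully on $\mc{A}_k$. We make no assumption on the order of $G$ or on its fixed points.

\begin{cor}\label{quotients}
Suppose $\mc{A}_K/G$ and $\mc{A}_k/G$ are birational to minimal surfaces $X$ and $V$ respectively, and that $\kappa(X)\neq 1$.
\begin{enumerate}
\item The surface $X$ has good reduction if and only if $X$ and $V$ have the same $\chi$, $K^2$ and $r$.
\item Suppose $X$ and $V$ are resolutions of the two quotients, and let $S_K$ and $S_k$ be their sets of geometric exceptional curves. Then $r(X)=r(V)$ if and only if $G_K$ has the same number of orbits on $S_K$ and on $S_k$.
\end{enumerate}
\end{cor}
\begin{proof}
The group $G$ acts faithfully on the residue field of the valuation defined by $\mc{A}_k$. So the restriction of this valuation to $K(X)$ is a constant reduction with residue field $k(\mc{A}_k)^G$. Now (1) follows from Theorem \ref{main}.

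A quotient of a smooth surface by a finite group is a $\bb{Q}_\ell$-homology manifold. Therefore
\[
H^2(X_{\ov{K}},\bb{Q}_\ell(1))\cong H^2(\mc{A}_{\ov{K}},\bb{Q}_\ell(1))^G\oplus\bb{Q}_\ell^{S_K},
\]
and similarly for $V$. The first summands are isomorphic by smooth and proper base change. This gives (2).
\end{proof}

\begin{exmp}
Let $\mc{A}$ be an abelian scheme with generic fibre $A$, and suppose the minimal resolutions of $A/G$ and $\mc{A}_k/G$ are both K3 surfaces. Then $\Kum(A,G)$ has good reduction if and only if $G_K$ has the same number of orbits on $S_K$ and on $S_k$. This sharpens \cite[Proposition 4.3]{Zha}, which compares the two permutation representations, and extends it to non-cyclic groups. One does not need to know that the quotient commutes with reduction.
\end{exmp}

\subsection{Non-examples}

Suppose $\kappa(J)=1$, and let $\gamma\in\Sha$ have $q=q(\gamma)>1$. By Theorem \ref{twists}, $X_\gamma$ does not have potential good reduction, while $X_{q\gamma}$ does. The residue surface $V_\gamma$ is a Frobenius twist of the special fibre of a smooth model of $X_{q\gamma}$. So $V_\gamma$ and $X_\gamma$ have the same Betti numbers, $\chi$, $K^2$ and $\lambda$. Here are two instances.

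\begin{exmp}
Let $\mc{C}$ be a smooth projective curve of genus at least $2$ over $\mc{O}_K$, and let $\mc{E}$ be an elliptic curve over $\mc{O}_K$. Assume that both have ordinary reduction. After extending $K$, choose a $p$-torsion line bundle on $\mc{C}$ and a point $e\in\mc{E}[p](K)$, both with non-trivial reduction. The line bundle defines an \'etale cyclic cover $C'\to C$ of degree $p$. Put
\[
X=(C'\times\mc{E}_K)/(\bb{Z}/p),
\]
where a generator acts on $\mc{E}_K$ as translation by $e$.

This is a twist $X_\gamma$ of $J=C\times\mc{E}_K$. The cover $C'\to C$ induces an inseparable extension of the residue field of $\xi$, so $q(\gamma)=p$. Hence $X$ does not have potential good reduction, although $(\mc{C}_{\ov{k}}\times\mc{E}_{\ov{k}})^{(1/p)}$ is a residue surface of $X$. Such an example exists for every $p$.
\end{exmp}

\begin{exmp}\label{simply connected}
Let $m\geq 3$ and $p\equiv 1\bmod 6m$. The Weierstrass equation
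\[
y^2=x^3+t^{6m}-1
\]
defines a smooth projective family $\mc{J}$ of elliptic surfaces over $\bb{Z}_p$. The surface $J$ is geometrically simply connected, with $\kappa(J)=1$ and $p_g(J)=m-1$. The generic fibre of $\mc{J}_k\to\bb{P}^1$ has $j$-invariant $0$, and it is ordinary because $p\equiv 1\bmod 3$.

The surface $J$ is dominated by a product of two Fermat curves of degree $6m$, which have ordinary reduction at $p$. So the Newton and Hodge polygons of $\mc{J}_k$ coincide. Its crystalline cohomology is torsion-free by \cite{FM}, since $J$ is simply connected and $p>5$. Therefore $\mc{J}_k$ is ordinary \cite[Section 7]{BK}.

By Theorem \ref{twists}(3), the twists with potential good reduction form a subgroup of infinite index in $\Sha$. Every other element of $\Sha$ gives a simply connected surface for which the direct analogue of Deuring's criterion fails.
\end{exmp}

\end{document}
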